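# Multi-Project Contracts with Combinatorial Actions and a Shared Budget

Claude

*Autonomous unpublished manuscript*

## Abstract

Constant-factor approximations for team contracts are known in three separate settings: agents who choose combinations of actions, a principal who runs several projects, and a principal who has a budget. It was open whether the first two can be handled together. The first and third are known to conflict: together they rule out every finite approximation ratio, even for submodular rewards.

We study the model with all three features and prove three results. First, for submodular rewards and no budget, we give a constant-factor approximation for any number of projects. It allows arbitrary cost functions, and its guarantee holds in every equilibrium. Second, we determine how much budget slack overcomes the impossibility: if a shared budget may be exceeded by a factor $1+\varepsilon$, the best ratio achievable with polynomially many queries is $\Theta(1/\varepsilon)$. Third, we give a tight $O(\sqrt n)$-approximation for $n$ agents and subadditive rewards. Our main tool adapts the downsizing method of Feldman, Gal-Tzur, Ponitka and Schlesinger to agents whose behavior changes when their teammates leave.

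## 1 Introduction

A principal who cannot observe effort must pay for results. When a result is produced by a team, each member's incentives depend on what the others do [Hol82], and choosing the contract becomes a combinatorial problem [BFNW12]. See [Fel25] for a survey.

Consider a software company with several products in development. It must decide which engineers work on which product, and what bonus each receives if the product succeeds. Every engineer then privately chooses among tasks such as testing, profiling and reviewing code. All bonuses come from one pool.

The basic model of Dütting, Ezra, Feldman and Kesselheim [DEFK23] has one project, no budget, and agents who either work or shirk. For submodular rewards it admits a constant-factor approximation. This guarantee has been extended to combinatorial actions [DEFK25a] and, separately, to many projects [ACC+25]. The company faces both at once. To our knowledge, no guarantee was known for that case.

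**Question 1:** *Is there a constant-factor approximation for many projects with combinatorial actions?*

**Shared Budgets.** With one project and binary actions, a budget costs only a constant factor in the approximation [FGPS25a]. Once a single agent has a second action, no finite ratio is possible [FGPS25b]. This leaves open how robust the impossibility is.

**Question 2:** *Does a small amount of budget slack restore approximability, and at what rate?*

Beyond submodular rewards, constant factors are impossible already for one project [DEFK23, FGPS26]. For subadditive rewards, the tight ratio for one project is $\Theta(\sqrt n)$ [EFMS26].

**Question 3:** *Do additional projects make the subadditive problem harder?*

We answer all three questions.

### 1.1 Our Results

Table 1 compares our results with earlier ones.

| Setting | Prior work | Any number of projects (new) |
|---|---|---|
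| Submodular, no budget | $O(1)$ for one project [DEFK25a] or for binary actions [ACC+25] | $O(1)$, with arbitrary costs |
| Submodular, budget | No finite ratio [FGPS25b] | $\Theta(1/\varepsilon)$ with budget $(1+\varepsilon)B$ |
| Submodular, budget, binary actions | $O(1)$ for one project [FGPS25a] | $O(1)$ with budget $B$ |
| Subadditive, no budget | $\Theta(\sqrt n)$ for one project [DEFK23, EFMS26] | $\Theta(\sqrt n)$ |

*Table 1: Approximation ratios for the principal's profit. Actions are combinatorial unless stated otherwise.*

**Many Projects and Many Actions.** Our main result answers Question 1.

**Theorem 1 (Constant-Factor Approximation).** *For submodular rewards, a deterministic polynomial-time algorithm finds teams and contracts under which every equilibrium earns a constant fraction of the optimal profit.*

Both the guarantee and the benchmark range over coarse correlated equilibria. An agent may serve on several projects, up to a capacity, and his costs may be arbitrary set functions. The algorithm uses only value queries and best-response queries for one agent at a time. To our knowledge, the extension to arbitrary costs is new even for one project. Our constant is large, and we have not tried to optimize it.

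**The Cost of a Strict Budget.** The same algorithm handles a budget. Its guarantee shows that the impossibility of [FGPS25b] arises only when a single payment takes almost the entire budget.

**Theorem 2 (Tight Budget Tradeoff).** *Under a shared budget $B$, the algorithm is budget-feasible. It is an $O(1/\varepsilon)$-approximation to every budget-feasible solution in which no payment exceeds $(1-\varepsilon)B$. Hence budget $(1+\varepsilon)B$ suffices for an $O(1/\varepsilon)$-approximation to the optimum under budget $B$. For polynomially many value and demand queries, both bounds are tight up to a constant factor.*

No slack is needed if actions are binary, or if $B$ is at least the reward of each individual project.

**Theorem 3 (Subadditive Rewards).** *For subadditive rewards, additive costs, unit capacities and no budget, there is an $O(\sqrt n)$-approximation with value and demand queries, for any number of projects.*

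### 1.2 Key Techniques and Insights

**Downsizing.** The central idea of [FGPS25a] is to find a valuable team that may be too expensive, and then shrink it by filling bags. For submodular rewards and binary actions this is safe, because removing agents only makes the others cheaper to motivate. With combinatorial actions, the remaining agents may switch to different actions.

We therefore downsize a *certificate* instead of an equilibrium. A certificate is inherited by every subteam, and it bounds the reward of all the subteam's equilibria. We downsize twice: within each project to protect the principal's profit, and across projects to meet the budget.

**Light and Heavy Agents.** As in [FGPS25a], we treat agents with large shares separately, since a project has few of them. A heavy agent can be hired alone at a slightly higher share. What is lost is charged to his former teammates, at a rate inversely proportional to the raise. This is the only source of the factor $1/\varepsilon$. As in [ACC+25], these solo contracts are placed by a matching.

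**Rising Prices.** Light agents are assigned greedily. Each project charges for its shares at a price that grows with the reward it has collected, so no project's final reward has to be guessed. The rising price also ensures that one of the last two bags holds a constant fraction of the reward.

### 1.3 Organization

Section 2 defines the model. Section 3 proves the downsizing lemmas and decomposes the benchmark. Section 4 gives the algorithm, and Section 5 the matching lower bound. Section 6 treats subadditive rewards.

### 1.4 Related Work

**Combinatorial Contracts.** The closest works are [DEFK25a] and [ACC+25]. The first treats one project with additive costs, using demand queries. The second treats many projects with binary actions, and also covers XOS rewards. For XOS rewards with combinatorial actions, no constant ratio is possible [FGPS26]. Guarantees for coarse correlated equilibria in one project appear in [DEFK25b], and arbitrary costs for a single agent in [DLL26]. Sharper results for one project with binary actions appear in [FSS26].

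**Contracts with Budgets.** Budgets for one project are studied in [FGPS25a, AHT25]. With combinatorial actions, [FGPS25b] gives a constant ratio for gross substitutes rewards, alongside the impossibility for submodular ones. In [FGRT26], a budget is shared by workers who have individual outcomes and are hired sequentially.

**Related Techniques.** Raising shares to control all equilibria, and isolating a dominant agent, follow [DEFK25a, DEFK25b]. The proof of Lemma 3.2 is in the style of valid utility games [Vet02]. Our greedy procedure combines greedy allocation [LLN06], cost doubling [NET21], and thresholds proportional to the current value [Kuh21]. A greedy procedure that optimizes one agent at a time also appears in [FGPS26].

Our lower bound uses the two-action agent of [FGPS25b] together with a hidden-set function in the style of [SF11]. Section 6 extends the block argument of [EFMS26].

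## 2 Model and Preliminaries

**The Model.** There are $n$ agents and $m$ projects. Project $j$ yields $r_j>0$ if it succeeds and $0$ otherwise. In project $j$, agent $i$ has a finite set $T_{ij}$ of actions, and these sets are pairwise disjoint. Taking $S\subseteq T_{ij}$ costs him $c_{ij}(S)\ge0$, where $c_{ij}(\emptyset)=0$. Actions are *binary* if every $|T_{ij}|=1$.

The expected reward of project $j$ is a monotone function $f_j:2^{\bigcup_iT_{ij}}\to[0,r_j]$ with $f_j(\emptyset)=0$. Write $f(S\mid X)=f(S\cup X)-f(X)$. The function $f$ is *submodular* if $f(S\mid X)\ge f(S\mid X')$ whenever $X\subseteq X'$. It is *subadditive* if $f(S\cup X)\le f(S)+f(X)$. Rewards are submodular unless stated otherwise. We drop the index $j$ when the project is fixed.

**Plans and Budgets.** A *plan* gives each project a team $G_j$ and each member $i\in G_j$ a share $\alpha_{ij}\ge0$. Agent $i$ may belong to at most $k_i\ge1$ teams, and only team members can act on a project. If project $j$ succeeds, member $i$ is paid $\alpha_{ij}r_j$. The plan is *budget-feasible* if
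$$\sum_j\sum_{i\in G_j}\alpha_{ij}r_j\le B .$$
A project whose shares sum to more than $1$ can be closed without lowering profit. The problem without a budget is therefore the case $B=\sum_jr_j$. Let
$$b_j=\min\{1,B/r_j\}.$$

**Utilities and Equilibria.** Utilities add up over projects, so each team plays its own game. For an action profile $Y$, let $Y_i$ be the actions of agent $i$, $Y_{-i}$ those of the others, and $Y_L$ those of a group $L$. An *equilibrium* of a team is a coarse correlated equilibrium. That is, it is a random profile $Y$ such that, for every member $i$ and every $S\subseteq T_i$,
$$\mathbb E[\alpha_if(Y)-c_i(Y_i)]\ \ge\ \alpha_i\,\mathbb E f(Y_{-i}\cup S)-c_i(S). \tag{1}$$
This includes pure and mixed Nash equilibria. If all shares are positive, any maximizer of the potential $f(S)-\sum_ic_i(S_i)/\alpha_i$ is a pure Nash equilibrium.

An equilibrium of a plan consists of an equilibrium $Y^j$ for each team. Its *profit* is
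$$\sum_j\Big(1-\sum_{i\in G_j}\alpha_{ij}\Big)\,\mathbb Ef_j(Y^j).$$

Taking $S=\emptyset$ in (1) and using subadditivity gives
$$\mathbb Ec_i(Y_i)\le\alpha_i\,\mathbb Ef(Y_i\mid Y_{-i})\le\alpha_i\,\mathbb Ef(Y_i). \tag{2}$$
For submodular $f$ and any group $L$, adding the members of $L$ one at a time gives
$$\sum_{i\in L}f(Y_i\mid Y_{-i})\le f(Y_L). \tag{3}$$

**The Benchmark.** For $\varepsilon\in(0,1]$, call a plan *$\varepsilon$-balanced* if $\alpha_{ij}r_j\le(1-\varepsilon)B$ for all members of all projects with $r_j>B$. Let $\mathrm{OPT}(B)$ be the supremum of profit over budget-feasible plans and their equilibria. Let $\mathrm{OPT}_\varepsilon(B)$ be the same supremum restricted to $\varepsilon$-balanced plans.

**Oracle Access.** We use three kinds of queries.

- A *value query* returns $f_j(S)$.
- A *best-response query* specifies $i$, $j$, a share $a>0$ and actions $X$ of other agents. It returns any $S\subseteq T_{ij}$ maximizing $af_j(X\cup S)-c_{ij}(S)$, together with its cost.
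- A *demand query* specifies action prices $p$ and returns a maximizer of $f_j(S)-p(S)$.

For additive costs, one demand query implements a best-response query: price $X$ at zero, $T_{ij}$ at cost divided by $a$, and all other actions above $r_j$. For binary actions, two value queries suffice.

For running times, we choose units so that $B$ and all rewards and costs are integers bounded by a known $U$. Polynomial time allows a polynomial dependence on $\log U$.

## 3 Structural Insights

Section 3.1 introduces certified teams and proves the downsizing lemmas. Section 3.2 studies contracts with a single agent. Section 3.3 bounds any benchmark by solo contracts and light agents.

### 3.1 Downsizing Algorithms

**Definition 3.1 (Certified Team).** A team $G$ with shares $\beta_i>0$ is *certified* by action sets $S_i$ and gains $d_i\ge0$ if:

1. $c_i(S_i)\le\beta_id_i/2$ for every $i\in G$;
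2. $f(S_{G'})\ge d(G')$ for every $G'\subseteq G$, where $d(G')=\sum_{i\in G'}d_i$.

The certifying actions need not form an equilibrium.

**Lemma 3.2 (Certificates Survive Downsizing).** *Let $G$ be certified, and let $G'\subseteq G$ have total share at most $1/2$. Every equilibrium of the team $G'$ has profit at least $d(G')/8$.*

*Proof.* Let $Y$ be an equilibrium of $G'$. Apply (1) with the deviation $S_i$, divide by $\beta_i$, and discard the nonnegative cost of $Y_i$. This gives
$$\mathbb Ef(Y_i\mid Y_{-i})\ \ge\ \mathbb Ef(S_i\mid Y_{-i})-\frac{c_i(S_i)}{\beta_i}\ \ge\ \mathbb Ef(S_i\mid Y)-\frac{d_i}2 .$$
Sum over $i\in G'$. By (3), the left side is at most $\mathbb Ef(Y)$. By submodularity and monotonicity,
$$\sum_{i\in G'}f(S_i\mid Y)\ge f(S_{G'})-f(Y)\ge d(G')-f(Y).$$
Hence $\mathbb Ef(Y)\ge d(G')/4$, and the principal keeps at least half of this. ∎

The next two lemmas choose the subteams.

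**Lemma 3.3 (Downsizing Within a Project).** *Let agents $1,\dots,q$ have shares $\beta_\ell\le1/2$ and nonnegative gains satisfying $d_\ell\ge\beta_\ell(d_1+\dots+d_{\ell-1})$. One can efficiently find a subset with total share at most $1/2$ that has at least $1/6$ of the total gain.*

*Proof.* If the total share is at most $1/2$, keep everyone. Otherwise, fill a bag backwards from agent $q$, and let $p$ be the agent with whom its share first exceeds $1/2$. Put $F=\sum_{\ell<p}d_\ell$ and $D=\sum_{\ell\ge p}d_\ell$. Then
$$D\ge F\sum_{\ell\ge p}\beta_\ell\ge F/2,$$
so $D$ is at least a third of the total gain. Each of the bags $\{p\}$ and $\{p+1,\dots,q\}$ has share at most $1/2$. Keep the one with larger gain. ∎

**Lemma 3.4 (Downsizing Across Projects).** *Let $E$ be a set of items with sizes $p_e\le B$ and values $d_e\ge\mu p_e$, where $\mu\ge0$. One can efficiently find a subset of total size at most $B$ and value at least $\min\{d(E),\mu B/2\}$.*

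*Proof.* If all items fit, keep them all. Otherwise, if some item has size at least $B/2$, keep only that item. In the remaining case, add items until their total size first reaches $B/2$. The total is then below $B$. ∎

### 3.2 Solo Contracts

Suppose agent $i$ works alone on project $j$ with share $a$. Let $\rho_{ij}(a)$ be the smallest reward among his best responses. Every equilibrium is supported on best responses, so its profit is at least $(1-a)\rho_{ij}(a)$ when $a\le1$. Define
$$a_{j,t}=(1-2^{-t})\,b_j,\qquad v_{ij}=\max_{t\ge1}\ (1-a_{j,t})\,\rho_{ij}(a_{j,t}).$$

**Observation 3.5.** *The value $v_{ij}$, and a share attaining it, can be computed with $O(\log U)$ queries.*

*Proof.* The function $a\mapsto\max_S\{af_j(S)-c_{ij}(S)\}$ is convex and piecewise linear, and $\rho_{ij}$ is its left derivative. Its breakpoints have denominators at most $U$. So if $a$ has denominator $q$, any best response at share $a-1/(2qU)$ has reward $\rho_{ij}(a)$.

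The denominator of $b_j$ is also at most $U$, so no breakpoint lies in $(b_j-U^{-2},b_j)$. Thus $\rho_{ij}(a_{j,t})$ is constant for $t\ge2+\lceil2\log_2U\rceil$, and larger $t$ only lowers the profit. ∎

**Lemma 3.6 (Hiring an Agent Alone).** *Let $f$ be subadditive, and let $Y$ be an equilibrium of a team with shares $\alpha$ in project $j$. Write $b=b_j$. For every member $i$:*

*(i) if $\alpha_i\le b/2$, then $\mathbb Ef(Y_i)\le12\,v_{ij}$;*

*(ii) if $\alpha_i<b$, then*
$$(1-\alpha_i)\,\mathbb Ef(Y)\ \le\ 4v_{ij}+\frac{2b(1-\alpha_i)}{b-\alpha_i}\,\mathbb Ef(Y_{-i}).$$

*Proof.* For a share $a>\alpha_i$, let $S$ be a solo best response with $f(S)=\rho_{ij}(a)$. Then
$$af(S)-c_i(S)\ \ge\ a\,\mathbb Ef(Y_i)-\mathbb Ec_i(Y_i). \tag{4}$$

For (i), take $a=3b/4$. By (4) and (2), we have $af(S)\ge(a-\alpha_i)\mathbb Ef(Y_i)$. Hence $f(S)\ge\mathbb Ef(Y_i)/3$. Since $1-a\ge1/4$, the claim follows.

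For (ii), inequality (1) and monotonicity give
$$\alpha_i\,\mathbb Ef(Y)-\mathbb Ec_i(Y_i)\ \ge\ \alpha_if(S)-c_i(S).$$
Add this to (4), and use $f(Y_i)\ge f(Y)-f(Y_{-i})$. The costs cancel, leaving
$$\mathbb Ef(Y)\ \le\ \rho_{ij}(a)+\frac{a}{a-\alpha_i}\,\mathbb Ef(Y_{-i}). \tag{5}$$

Let $\Delta=b-\alpha_i$. Choose $t\ge1$ with $\Delta/4<2^{-t}b\le\Delta/2$, and take $a=a_{j,t}$. Then $a\le b$, $a-\alpha_i\ge\Delta/2$, and
$$1-a=(1-b)+2^{-t}b\ge(1-\alpha_i)/4.$$
Multiplying (5) by $1-\alpha_i$ proves (ii). ∎

A *solo assignment* is a set of pairs $(i,j)$ that uses each project at most once and each agent $i$ at most $k_i$ times. The pair $(i,j)$ has *value* $v_{ij}$ and *size* $r_jb_j\le B$. A solo assignment of total size at most $B$ defines a budget-feasible plan. In every equilibrium, that plan earns at least the total value. Let $w=\max_{i,j}v_{ij}$.

### 3.3 Light Agents

Fix a budget-feasible benchmark plan with an equilibrium $(Y^j)_j$. Close all projects with nonpositive profit, and let $\Pi$ be the resulting profit. In each remaining project, the total share is less than $1$ and at most $b_j$.

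**Definition 3.7 (Light Agents).** A member $i$ of project $j$ is *light* if $\alpha_{ij}\le b_j/8$, and *heavy* otherwise. Let $L_j$ be the set of light members, and put
$$\Lambda_j=\mathbb Ef_j(Y^j_{L_j}),\qquad\Lambda=\sum_j\Lambda_j .$$

**Lemma 3.8 (Decomposing the Benchmark).** *If the benchmark is $\varepsilon$-balanced, there is a solo assignment of total size at most $8B$ and total value $V$ such that*
$$\Pi\le\frac{148V+2\Lambda}{\varepsilon}.$$
*Moreover, $V\le mw$ and $\Lambda\le12nmw$.*

*Proof.* A project without heavy members has profit at most $\Lambda_j$.

Now consider a project $j$ with heavy members. There are at most seven of them. Let $h$ have the largest share, and let $v_j^*$ be the largest $v_{ij}$ among the heavy members. Every member other than $h$ has share at most $b_j/2$. Subadditivity and Lemma 3.6(i) give
$$\mathbb Ef_j(Y^j_{-h})\le\Lambda_j+72v_j^* .$$

If $b_j=1$, the coefficient in Lemma 3.6(ii) for agent $h$ equals $2$. Otherwise $r_j>B$, so balancedness gives $b_j-\alpha_{hj}\ge\varepsilon b_j$, and the coefficient is at most $2/\varepsilon$. The project's profit is therefore at most
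$$4v_j^*+\frac2\varepsilon(\Lambda_j+72v_j^*)\le\frac{148v_j^*+2\Lambda_j}{\varepsilon}.$$

Assign to each such project a heavy member attaining $v_j^*$. These pairs occur in the benchmark, so they respect the capacities. Each has size $r_jb_j<8r_j\alpha_{ij}$, so their total size is at most $8B$.

Finally, $V\le mw$ is immediate. The bound on $\Lambda$ follows from subadditivity and Lemma 3.6(i). ∎

## 4 One Algorithm for Projects, Actions and Budgets

This section proves Theorem 1 and the upper bounds in Theorem 2. Let $K=7376$.

**Theorem 4.1 (Approximation Guarantee).** *For submodular rewards and arbitrary costs, there is a deterministic polynomial-time algorithm, using value and best-response queries, with the following guarantee. It returns a budget-feasible plan such that, for every $\varepsilon\in(0,1]$, every equilibrium has profit at least $\varepsilon\cdot\mathrm{OPT}_\varepsilon(B)/K$.*

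The algorithm does not need to know $\varepsilon$.

**Corollary 4.2 (Large or Augmented Budgets).**

*(i) If $B\ge\max_jr_j$, and in particular if there is no budget, the algorithm is a $K$-approximation to $\mathrm{OPT}(B)$.*

*(ii) When run with budget $(1+\varepsilon)B$, where $\varepsilon\in(0,1]$, it is a $(2K/\varepsilon)$-approximation to $\mathrm{OPT}(B)$.*

*Proof.* In case (i), every plan is $1$-balanced. In case (ii), every plan feasible for $B$ is $\frac{\varepsilon}{1+\varepsilon}$-balanced with respect to $(1+\varepsilon)B$. ∎

The proof of Theorem 4.1 has two steps. We approximate $V$ by a matching and $\Lambda$ by a greedy procedure. Both steps take a price $\mu\ge0$ per unit of budget.

**Lemma 4.3 (Placing Solo Contracts).** *Given $\mu$, one can efficiently find a solo assignment of size at most $B$ and value at least $\min\{V-8\mu B,\ \mu B/2\}$.*

*Proof.* Compute a maximum-weight solo assignment for the weights $v_{ij}-\mu r_jb_j$. This is a capacitated bipartite matching problem. By Lemma 3.8, the optimal weight is at least $V-8\mu B$, and hence so is the total value. Every chosen pair has nonnegative weight, so Lemma 3.4 applies. ∎

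For the light agents, define the grid of shares
$$\Gamma_j=\Big\{\frac{t\,b_j}{2nm}:t=1,\dots,nm\Big\}.$$

> **Algorithm 1: Greedy Team Formation with Price $\mu$**
>
> 1. Set $X^j\leftarrow\emptyset$ for every project $j$.
> 2. For each agent $i$ in turn:
>    - For each project $j$, find $\beta_{ij}\in\Gamma_j$ and $S_{ij}\subseteq T_{ij}$ maximizing
>    $$f_j(S\mid X^j)-\frac{2c_{ij}(S)}{\beta}-\beta\big(f_j(X^j)+\mu r_j\big).$$
>    Call the maximum $\sigma_{ij}$.
>    - Among the projects with $\sigma_{ij}>0$, assign $i$ to the $k_i$ with the largest $\sigma_{ij}$, or to all of them if there are fewer.
>    - For each such project, record $d_{ij}=f_j(S_{ij}\mid X^j)$ and add $S_{ij}$ to $X^j$.
> 3. In each project, apply Lemma 3.3 to the assigned agents, in order of assignment.
> 4. Apply Lemma 3.4 to the surviving pairs $(i,j)$, with sizes $r_j\beta_{ij}$ and values $d_{ij}$.
> 5. Return the remaining pairs with shares $\beta_{ij}$.

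For each $\beta$, the maximization in step 2 is one best-response query at share $\beta/2$. Let $\hat X^j$ be the value of $X^j$ when step 2 ends, and put $F_j=f_j(\hat X^j)$. The gains recorded in project $j$ sum to $F_j$.

**Lemma 4.4 (Reward Before Downsizing).** *It holds that $\sum_jF_j\ge(\Lambda-9\mu B)/13$.*

*Proof.* For $i\in L_j$, let $\beta^*_{ij}$ be the smallest point of $\Gamma_j$ that is at least $4\alpha_{ij}$. It exists because $4\alpha_{ij}\le b_j/2$, and it is at most $4\alpha_{ij}+b_j/(2nm)$. Therefore
$$\sum_{i\in L_j}\beta^*_{ij}\le\frac92,\qquad\sum_j\sum_{i\in L_j}r_j\beta^*_{ij}\le\frac92B. \tag{6}$$

When agent $i$ is processed, the pair $(\beta^*_{ij},Y^j_i)$ is available for every realization of $Y^j$. At that time $X^j\subseteq\hat X^j$. Submodularity, monotonicity and (2) give
$$\sigma_{ij}\ \ge\ \mathbb Ef_j(Y^j_i\mid\hat X^j)-\tfrac12\,\mathbb Ef_j(Y^j_i\mid Y^j_{-i})-\beta^*_{ij}(F_j+\mu r_j).$$

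Sum over $i\in L_j$. The first terms total at least $\Lambda_j-F_j$, by submodularity and monotonicity. By (3), the second terms subtract at most $\Lambda_j/2$. Summing over projects and using (6),
$$\sum_j\sum_{i\in L_j}\sigma_{ij}\ \ge\ \frac\Lambda2-\frac{11}2\sum_jF_j-\frac92\mu B .$$

Agent $i$ is light in at most $k_i$ projects. By the greedy choice, his terms on the left sum to at most the sum of $\sigma_{ij}$ over the projects he is assigned to. Each assigned pair has $\sigma_{ij}\le d_{ij}$. The left side is thus at most $\sum_jF_j$, and rearranging proves the lemma. ∎

**Lemma 4.5 (Profit After Downsizing).** *Algorithm 1 returns a budget-feasible plan whose total gain $D$ satisfies*
$$D\ge\min\Big\{\frac{\Lambda-9\mu B}{78},\ \frac{\mu B}2\Big\}.$$
*Every equilibrium of this plan has profit at least $D/8$.*

*Proof.* Every assigned pair has $\sigma_{ij}>0$. Hence, at the time of assignment,
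$$d_{ij}\ge\frac{2c_{ij}(S_{ij})}{\beta_{ij}},\qquad d_{ij}\ge\beta_{ij}f_j(X^j),\qquad d_{ij}\ge\mu r_j\beta_{ij}.$$
The first inequality is condition 1 of Definition 3.1. Condition 2 follows from submodularity, since deleting earlier agents can only increase the marginal reward of $S_{ij}$. So every team formed in step 2 is certified.

The second inequality and $\beta_{ij}\le1/2$ allow us to apply Lemma 3.3. The third inequality and $r_j\beta_{ij}\le B$ allow us to apply Lemma 3.4. Together with Lemma 4.4, they give budget feasibility and the bound on $D$.

Each final team has total share at most $1/2$, so Lemma 3.2 gives the bound on profit. ∎

*Proof of Theorem 4.1.* Compute all $v_{ij}$. Form the following budget-feasible candidates, each with a score:

- the best single solo contract, with score $w$;
- for each $\mu=2^\ell w/B$ with $\ell=0,\dots,\lceil\log_2(nm)\rceil$, the assignment of Lemma 4.3, scored by its value;
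- for each such $\mu$, the plan of Algorithm 1, with score $D/8$.

Each score is a lower bound on the candidate's profit in every equilibrium. Return a candidate with the largest score $Z$.

Fix any $\varepsilon$-balanced benchmark, with $V$ and $\Lambda$ as in Lemma 3.8.

We first show $V\le36Z$. This is clear if $V\le36w$. Otherwise, since $V\le mw$, one of the prices has $\mu B\in[V/18,V/9]$. Lemma 4.3 then gives a score of at least $V/36$.

Next we show $\Lambda\le1024Z$. This is clear if $\Lambda\le1024w$. Otherwise, since $\Lambda\le12nmw$, one of the prices has $\mu B\in[\Lambda/64,\Lambda/32]$. Lemma 4.5 then gives $D\ge\Lambda/128$, and so a score of at least $\Lambda/1024$.

By Lemma 3.8,
$$\Pi\le\frac{(148\cdot36+2\cdot1024)Z}{\varepsilon}=\frac{KZ}{\varepsilon}. \qquad ∎$$

With binary actions no slack is needed, provided the principal may select the equilibrium. Some such selection is necessary under a strict budget, even for one agent [FGPS25a].

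**Corollary 4.6 (Binary Actions).** *For submodular rewards and binary actions, one can find in polynomial time, with value queries, a budget-feasible plan that has a pure Nash equilibrium of profit at least $\mathrm{OPT}(B)/K$.*

*Proof.* Identify agent $i$ with his action. If $f_j(\{i\})>0$ and $a=c_{ij}/f_j(\{i\})\le b_j$, include the share $a$ in the maximum defining $v_{ij}$, with value $(1-a)f_j(\{i\})$. Working is a best response at this share.

If $\mathbb Ef_j(Y^j_h)>0$ in the benchmark, then (2) gives $c_{hj}\le\alpha_{hj}f_j(\{h\})$, so this share is available for $h$ and is at most $\alpha_{hj}$. Thus, in all cases,
$$(1-\alpha_{hj})\,\mathbb Ef_j(Y^j)\le v_{hj}+\mathbb Ef_j(Y^j_{-h}).$$
Use this in place of Lemma 3.6(ii). Lemma 3.8 then holds with $\varepsilon=1$ for every budget-feasible benchmark. The rest of the proof is unchanged. ∎

## 5 The Budget Tradeoff Is Tight

We now complete the proof of Theorem 2. The lower bound holds for one project with additive costs, even when the algorithm is credited with the best pure equilibrium of its contract.

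**Theorem 5.1 (Lower Bound).** *Let $0<\varepsilon<1/12$ and $n=40k+1$. Consider a randomized algorithm that makes at most $\varepsilon2^k-1$ value and demand queries and returns a budget-feasible contract. There is a submodular instance on which the expected profit of its best pure equilibrium is at most*
$$56\,\varepsilon\cdot\mathrm{OPT}\big((1-\varepsilon)B\big).$$

A plan feasible for $(1-\varepsilon)B$ is $\varepsilon$-balanced for $B$, and $B\ge(1+\varepsilon)(1-\varepsilon)B$. The theorem therefore matches both Theorem 4.1 and Corollary 4.2(ii). Each agent below has at most two actions, so a best-response query can be simulated by four value queries.

*Proof.* Agent $0$ has two actions, $g$ and $z$. The other agents form a set $N$ of $40k$ *helpers*, each with one action. Put
$$W=\frac k{4\varepsilon},\qquad r=W+5k,\qquad B=\frac r2,\qquad a=\frac{1-3\varepsilon}2 .$$
Action $g$ costs $aW$, action $z$ costs $ak$, and each helper's action costs $\varepsilon/(2k)$. A contract is budget-feasible exactly when its shares sum to at most $1/2$.

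Choose $H\subseteq N$ of size $2k$ uniformly at random. Define
$$\phi_H(S)=\min\Big\{5k,\ |S\cap(N\setminus H)|+\min\{2k,\ |S\cap H|+k\mathbf 1_{z\in S}\}\Big\},$$
$$f_H(S)=\max\{W\mathbf 1_{g\in S},\ k\mathbf 1_{z\in S}\}+\phi_H(S).$$
The first term of $f_H$ is a unit-demand function. The second is built from additive functions by sums and truncations. Hence $f_H$ is monotone and submodular.

Suppose the helpers in $X$ work, and let $x=\phi_H(X\cup\{z\})-\phi_H(X)\in[0,k]$. Relative to doing nothing, agent $0$'s utilities at share $\alpha$ are
$$u(g)=(\alpha-a)W,\qquad u(z)=(\alpha-a)k+\alpha x,\qquad u(g,z)=(\alpha-a)W+\alpha x-ak .$$

**A good contract.** Give share $a$ to agent $0$ and share $\varepsilon/(2k)$ to each helper in $H$. The total share is $(1-\varepsilon)/2$.

At $X=H$ we have $x=0$, so $\{g\}$ is a best response. Each helper in $H$ has marginal reward $1$ and is willing to work. Thus $H\cup\{g\}$ is an equilibrium, and
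$$\mathrm{OPT}\big((1-\varepsilon)B\big)\ge W/2=\frac k{8\varepsilon}.$$

**Good contracts reveal $H$.** Call a set $S$ *revealing* if $|S\cap N|\le5k$ and $|S\cap H|>k$. For a fixed $S$, a union bound over $k$-subsets of $H$ shows that this has probability at most
$$\binom{2k}k\Big(\frac{5k}{40k}\Big)^k\le2^{-k}.$$

Consider a budget-feasible contract with a pure equilibrium containing $g$. Agent $0$'s share satisfies $\alpha\ge a$, since otherwise $u(g)$ and $u(g,z)$ are both negative.

Let $P$ be the set of helpers with share at least $\varepsilon/(2k)$. The helpers receive at most $3\varepsilon/2$ in total, so $|P|\le3k$. A helper's marginal reward is at most $1$, so the working helpers form a subset $X\subseteq P$.

If $P$ is not revealing, then $|X|\le3k$ and $|X\cap H|\le k$, so $x=k$. Also,
$$(\alpha-a)W\le\frac{3k}8<ak .$$
It follows that $u(z)=ak+2(\alpha-a)k$ strictly exceeds both $u(g)$ and $u(g,z)$, a contradiction. Hence $P$ is revealing. Any equilibrium without $g$ has reward at most $6k$.

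**Queries rarely reveal $H$.** Define $f_0$ like $f_H$, but with $\phi_H(S)$ replaced by
$$\min\{5k,\ |S\cap N|+k\mathbf 1_{z\in S}\}.$$
Then $f_H\le f_0$, with equality on every set that is not revealing.

Let demand ties be broken by a fixed order on sets. Suppose the answer to a demand query for $f_0$ is not revealing. It is then optimal for $f_H$ as well, and every optimizer for $f_H$ is an optimizer for $f_0$. So the two oracles return the same set.

Fix the algorithm's random bits and run it on $f_0$, within its query limit. Collect the sets in its value queries, the answers to its demand queries, and the set $P$ defined by its output. These are at most $\varepsilon2^k$ sets, all independent of $H$. With probability at least $1-\varepsilon$, none is revealing. In that event the run on $f_H$ is identical, and no pure equilibrium of the output contains $g$.

The expected profit is therefore at most $6k+\varepsilon r\le7k$. Some fixed $H$ satisfies this bound in expectation over the random bits. Comparing it with $k/(8\varepsilon)$ proves the theorem. ∎

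## 6 Subadditive Rewards

The following theorem proves Theorem 3. It matches the $\Omega(\sqrt n)$ lower bound of [DEFK23], which holds for polynomially many value and demand queries, even with one project and binary actions.

**Theorem 6.1 (Tight Approximation for Subadditive Rewards).** *Suppose rewards are subadditive, costs are additive, every $k_i=1$, and there is no budget. With value and demand queries, one can find in polynomial time a plan and a pure Nash equilibrium that give a $108\lceil\sqrt n\rceil$-approximation to the optimal profit.*

*Proof.* Let $s=\lceil\sqrt n\rceil$, and partition the agents into $s$ blocks of size at most $s$. For each block $Q$ and project $j$, use a demand query to compute
$$\Psi_j(Q)=\max\Big\{f_j(S)-2s\sum_{i\in Q}c_{ij}(S_i):S\subseteq\bigcup_{i\in Q}T_{ij}\Big\}.$$
This is the potential when each member of $Q$ has share $1/(2s)$. The maximizer is thus a pure equilibrium with profit at least $\Psi_j(Q)/2$.

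Compute a maximum-weight matching of projects to blocks with weights $\Psi_j(Q)/2$. Also compute a maximum-weight matching of projects to agents with weights $v_{ij}$. Return the plan given by the heavier matching, and call its weight $Z$.

Fix a benchmark of profit $\Pi$ in which every open project has positive profit. In project $j$, let $h$ have the largest share, and define
$$R_j=\mathbb Ef_j(Y^j_{-h}),\qquad M_j=\max_{i\in G_j\setminus\{h\}}\mathbb Ef_j(Y^j_i),\qquad v_j^*=\max_{i\in G_j}v_{ij},$$
with $M_j=0$ if $h$ is the only member. The teams are disjoint, so $\sum_jv_j^*\le Z$. Since $b_j=1$, Lemma 3.6 gives
$$\Pi\le4Z+2\sum_jR_j,\qquad M_j\le12v_j^* .$$

Call project $j$ *wide* if $R_j>4sM_j$. The other projects contribute at most $48sZ$ to $\sum_jR_j$.

By subadditivity, a wide project has more than $4s$ members, so there are fewer than $s$ wide projects. By (2), the members other than $h$ have total expected cost at most $M_j$. Restrict their actions to each block and use subadditivity again. For every wide project this yields
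$$\sum_Q\Psi_j(Q)\ge R_j-2sM_j\ge R_j/2 .$$
A uniformly random injection of wide projects into blocks therefore has expected weight at least $\sum_{j\text{ wide}}R_j/(4s)$. Hence the wide projects contribute at most $4sZ$ to $\sum_jR_j$.

Altogether, $\Pi\le(4+104s)Z\le108sZ$. ∎
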